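\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\Aut}{{\rm Aut}}
\title{A Short Enumeration Of $1$-vertex Triangulations\\ And Their Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacher and Vdovina counted the triangulations with a single vertex of a closed oriented surface, according to genus, order of symmetry and nature of the fixed points.

We derive all their formulas from one elementary count of pairs of permutations, which treats every order of symmetry at once.

Bacher et Vdovina ont d\'enombr\'e les triangulations \`a un seul sommet d'une surface ferm\'ee orient\'ee selon le genre, l'ordre de sym\'etrie et la nature des points fixes.

Nous d\'eduisons toutes leurs formules d'un seul comptage \'el\'ementaire de couples de permutations, valable pour tous les ordres de sym\'etrie.
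\end{abstract}

\section*{Introduction}

{\bf Definition 0.1.} Let $S$ be a closed oriented surface of genus $g\geq 1$. A {\em $1$-vertex triangulation\/} of $S$ is a cell decomposition with one $0$-cell in which every $2$-cell has three sides. Triangulations are counted up to orientation-preserving homeomorphism.

R.~Bacher and A.~Vdovina \cite{BV} enumerated these triangulations together with their automorphisms. Our purpose is to give a short, self-contained proof of their whole theorem, including the existence conditions and the signs of the fixed points.

The proof in \cite{BV} uses three kinds of genus reduction and an invariance property under local moves. It then treats symmetries of order $2$, $3$ and $6$ one after the other by means of flows, with further cases for spherical quotients and for negative fixed vertices.

Parts of the theorem have other proofs. The list of possible automorphism groups, conjectured by J.~Brenner and R.~Lyndon \cite{BL}, was established by G.~Bianchi and R.~Cori \cite{BC}. The count without prescribed symmetry goes back to T.~Walsh and A.~Lehman \cite{WL}, and G.~Chapuy \cite{C1,C2} proved it bijectively by opening vertices until a tree remains. The total number of triangulations was found again by E.~Krasko and A.~Omelchenko \cite{KO} (see \cite[Section 2]{OL}) with the orbifold method of A.~Mednykh and R.~Nedela \cite{MN}. That method lists the quotient orbifolds and counts the epimorphisms from their fundamental groups onto cyclic groups. Its formula sums over all these epimorphisms and so does not record the signs.

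The shortest earlier route we know is therefore Chapuy's argument followed by a refinement of the orbifold method. We keep the first half, which we prove in full, and replace the second half by a product of independent choices. The point is that the edge permutation and the vertex permutation of a quotient can be lifted separately. The only condition linking the two lifts is a congruence which does not depend on the choices made. This congruence also limits the order of the symmetry and gives the condition on the signs. No orbifold, Riemann--Hurwitz formula, flow or epimorphism count is needed, and the count has no special cases.

Section \ref{sec:1} states the results in terms of permutations.

Section \ref{sec:2} counts the possible quotients.

Section \ref{sec:3} counts their lifts and proves the theorems.

\section{Main results}
\label{sec:1}

We write $\N=\{0,1,2,\dots\}$ and compose permutations from right to left. A permutation is {\em circular\/} if it has a single cycle.

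The dual of a $1$-vertex triangulation of genus $g$ is a cubic graph with $6g-3$ edges and one face. Name and orient its edges. The boundary of the face then spells a cyclic word of length $N=12g-6$, called in \cite{BV} an oriented maximal Wicks form. Let $\gamma$ send each letter of this word to the next one, let $\alpha$ send each letter to its inverse, and put $\sigma=\alpha\gamma$. A factor $ab^{-1}$ of the word means that $\sigma(a)=b$, so each cycle of $\sigma$ lists the three edges arriving at a vertex. This is the usual encoding of maps by permutations \cite[Chapter 1]{LZ}, and we adopt it as our definition.

{\bf Definition 1.1.} An {\em oriented maximal Wicks form\/} of genus $g$, or simply a {\em form}, is a pair $w=(\alpha,\sigma)$ of permutations of a set with $N=12g-6$ elements such that
\begin{itemize}
\item[(i)] all cycles of $\alpha$ (the {\em edges\/}) have length $2$,
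\item[(ii)] all cycles of $\sigma$ (the {\em vertices\/}) have length $3$,
\item[(iii)] $\gamma=\alpha\sigma$ is circular.
\end{itemize}
An {\em isomorphism\/} is a bijection which conjugates one pair to the other.

An automorphism commutes with the circular permutation $\gamma$ and is therefore a power of $\gamma$. Thus $\Aut(w)$ is cyclic, and it has an element of order $d$ if and only if $d$ divides $N$ and $\gamma^{N/d}\in\Aut(w)$.

A $3$-cycle $(a\,b\,c)$ is {\em positive\/} for a circular permutation $\gamma$ if $a,b,c$ occur in this cyclic order along $\gamma$, and {\em negative\/} otherwise. A vertex $(a\,b\,c)$ is thus positive when the word reads $ab^{-1}\dots bc^{-1}\dots ca^{-1}\dots$, as in \cite{BV}.

Consider the following sets of isomorphism classes of forms of genus $g$:
\begin{itemize}
\item $W_1^g$ contains all of them;
\item $W_2^g(r)$ contains those with an automorphism of order $2$ preserving (and hence reversing) exactly $r$ edges;
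\item $W_3^g(s,t)$ contains those with an automorphism of order $3$ preserving exactly $s$ positive and $t$ negative vertices;
\item $W_6^g(3r;2s,2t)=W_2^g(3r)\cap W_3^g(2s,2t)$.
\end{itemize}
The {\em mass\/} of a set of classes is the sum of $1/|\Aut(w)|$ over the set. The four masses are written $m_1^g$, $m_2^g(r)$, $m_3^g(s,t)$ and $m_6^g(3r;2s,2t)$. For $f,r,s,t\in\N$ with $L=3f+r+s+t\geq 2$, put
$$\Phi_d(f;r,s,t)=\frac1d\Big(\frac{d^2}{12}\Big)^f\frac{(2L-4)!}{f!\,r!\,s!\,t!\,(L-2)!}\ .$$

{\bf Theorem 1.1} (Bacher--Vdovina). {\sl Let $g\geq1$ and $r,s,t\in\N$.

(i) For every form $w$, the order of the cyclic group $\Aut(w)$ divides $6$.

(ii) $m_1^g=\Phi_1(g;0,0,0)$.

(iii) Put $f=(2g+1-r)/4$. The mass $m_2^g(r)$ is non-zero exactly when $f\in\N$, and it then equals $\Phi_2(f;r,0,0)$.

(iv) Put $f=(g+1-s-t)/3$. The mass $m_3^g(s,t)$ is non-zero exactly when $f\in\N$ and $s\equiv 2g+1\pmod 3$. It then equals $\Phi_3(f;0,s,t)$, and $t\equiv 2g\pmod 3$.

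(v) Put $f=(2g+5-3r-4s-4t)/12$. The mass $m_6^g(3r;2s,2t)$ is non-zero exactly when $f\in\N$ and $2s\equiv 2g+1\pmod 3$. It then equals $\Phi_6(f;r,s,t)$, and $2t\equiv 2g\pmod 3$.}

Let $M_d^g$ be the number, and $m_d^g$ the mass, of the classes of genus $g$ with an automorphism of order $d$. For $d=2,3,6$, one obtains $m_d^g$ by summing (iii), (iv), (v) respectively over the parameters. (Section \ref{sec:3} shows that the sets $W_6^g(3r;2s,2t)$ exhaust the case $d=6$.)

{\bf Theorem 1.2} (Bacher--Vdovina). {\sl The number $M_d^g$ vanishes unless $d$ divides $6$, and
\begin{align*}
M_1^g&=m_1^g+m_2^g+2m_3^g+2m_6^g, & M_2^g&=2m_2^g+4m_6^g,\\
M_3^g&=3m_3^g+3m_6^g, & M_6^g&=6m_6^g .
\end{align*}}

{\bf Remark.} For $L\geq3$ we have
$$\frac{(2L-4)!}{(L-2)!}=2\,\frac{(6f+2r+2s+2t-5)!}{(3f+r+s+t-3)!}\ ,$$
which turns $\Phi_d$ into the expressions printed in \cite{BV}. The value $L=2$ occurs only for $m_3^1(0,2)$ and $m_6^1(3;0,2)$. These two masses are listed separately in \cite{BV}, and $\Phi_d$ gives their common value $1/6$.

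\section{Pairs with one face}
\label{sec:2}

The quotient of a form by an automorphism is again a pair of permutations, but these may now have fixed points.

{\bf Definition 2.1.} For $n\geq1$ and $r,k\in\N$, let $P_n(r,k)$ be the set of pairs $(\alpha,\sigma)$ of permutations of $\{1,\dots,n\}$ such that $\alpha^2=\sigma^3=1$, the product $\gamma=\alpha\sigma$ is circular, $\alpha$ has exactly $r$ fixed points and $\sigma$ has exactly $k$ fixed points.

In such a pair, $\alpha$ has $e=(n-r)/2$ transpositions and $\sigma$ has $v=(n-k)/3$ cycles of length $3$. Define rational numbers $f$ and $L=3f+r+k$ by either of the equivalent equations
\begin{equation}\label{eq:f}
2f=e+1-v-k,\qquad\quad 12f=n+6-3r-4k .
\end{equation}
Since $4L=n+r+6$, we have $L\geq2$ whenever $f$ is an integer.

{\bf Proposition 2.1.} {\sl The set $P_n(r,k)$ is empty unless $f\in\N$. If $f\in\N$, then}
$$\frac{|P_n(r,k)|}{n!}=\frac{(2L-4)!}{12^f\,f!\,r!\,k!\,(L-2)!}\ .$$

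For $r=0$ this is the known count of one-face maps with vertices of degree $1$ and $3$ \cite{WL,C2}, and we follow Chapuy's method. Lemma 2.1 is a version of his trisection lemma; its case $r=k=0$ is Proposition 2.1 of \cite{BV}. Lemma 2.2 is his opening of a vertex, which is closely related to the reductions of \cite{BV}.

{\bf Lemma 2.1.} {\sl If $(\alpha,\sigma)\in P_n(r,k)$, then exactly $2f$ of the $3$-cycles of $\sigma$ are negative for $\gamma$.}

Proof. Place the $n$ points on a circle in the order given by $\gamma$. From each point $x$, walk one step forward to $y=\gamma(x)$, and then fewer than $n$ further steps forward to $\alpha(y)=\sigma(x)$. The first steps of these $n$ walks add up to one full turn. The further steps add up to one turn for each transposition of $\alpha$. The total is $e+1$ turns.

Each walk has between $1$ and $n$ steps. Hence the walks starting in a given cycle of $\sigma$ add up to one turn for a fixed point or a positive $3$-cycle, and to two turns for a negative $3$-cycle. The number of negative $3$-cycles is therefore $e+1-k-v=2f$.\hfill QED

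{\bf Lemma 2.2.} {\sl We have $2f\,|P_n(r,k)|=\binom{k+3}{3}\,|P_n(r,k+3)|$.}

Proof. Let $\tau=(a\,b\,c)$ be positive for a circular permutation $\gamma$. Then
$$\gamma=(a\,A\,b\,B\,c\,C)\qquad\text{and}\qquad\gamma\tau=(a\,B\,c\,A\,b\,C)$$
for some possibly empty sequences $A,B,C$. So $\gamma\tau$ is circular, and $\tau^{-1}$ is positive for it.

By Lemma 2.1, the left side counts the pairs $(\alpha,\sigma)\in P_n(r,k)$ with a chosen negative $3$-cycle $\tau$ of $\sigma$. The right side counts the pairs $(\alpha,\sigma')\in P_n(r,k+3)$ with a chosen $3$-cycle $\tau$ which is positive for $\alpha\sigma'$ and is supported on fixed points of $\sigma'$. The rule $\sigma=\sigma'\tau$ is a bijection between these two sets, by the computation above applied to $\tau$ in one direction and to $\tau^{-1}$ in the other.\hfill QED

Proof of Proposition 2.1. Replacing $k$ by $k+3$ lowers $f$ by one and leaves $L$ unchanged. The set $P_n(r,k)$ is empty for $f<0$ by Lemma 2.1, and hence for all $f\notin\N$ by Lemma 2.2. For $f\in\N$, applying Lemma 2.2 $f$ times gives
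$$|P_n(r,k)|=\frac{(k+3f)!}{12^f\,f!\,k!}\;|P_n(r,k+3f)| .$$
It remains to treat $f=0$, where $L=r+k$.

Draw a vertex for each cycle of $\sigma$, with the elements of the cycle as its cyclically ordered half-edges. Join $x$ to $\alpha(x)$ when they differ, and complete each of the $r$ remaining half-edges to an edge ending at a new leaf. This graph is connected because $\gamma$ is circular. It has $v+k+r$ vertices and $e+r$ edges, so it is a plane tree by (\ref{eq:f}). It has $L$ leaves, and its other vertices have degree $3$. Number the new leaves $1,\dots,r$ and the other leaves $r+1,\dots,L$, in one of $r!\,k!$ ways.

Conversely, take any plane tree with $L$ numbered leaves and all other vertices of degree $3$. It has $2L-3$ edges and no non-trivial automorphism. Exactly $4L-6-r=n$ of its half-edges are not at the leaves $1,\dots,r$, and they can be labelled in $n!$ ways. No two of these $r$ leaves are adjacent, since $n\geq1$. Each labelling gives back a pair in $P_n(r,k)$: the product $\alpha\sigma$ is circular because it describes the tour around the tree, with the unlabelled half-edges skipped.

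Thus $r!\,k!\,|P_n(r,k)|=n!\,T_L$, where $T_L$ is the number of these trees. We have $T_2=1$ and $T_{j+1}=(4j-6)T_j$, because leaf $j+1$ can be grafted on either side of any of $2j-3$ edges (R\'emy's procedure \cite{R}). Hence $T_L=(2L-4)!/(L-2)!$.\hfill QED

\section{Proof of Theorem 1.1}
\label{sec:3}

Fix any divisor $d$ of $N=12g-6$ and put $n=N/d$. Let $\rho$ be the permutation $(x,i)\mapsto(x,i+1)$ of $X=\{1,\dots,n\}\times\Z/d\Z$. The group $G$ of permutations commuting with $\rho$ has $d^n\,n!$ elements, namely
$$\tilde\pi(x,i)=\big(\pi(x),\,i+c(x)\big),$$
where $\pi$ is a permutation of $\{1,\dots,n\}$ and $c$ is any function with values in $\Z/d\Z$. We call $\tilde\pi$ a {\em lift\/} of $\pi$. The {\em shift\/} of a cycle of $\pi$ is the sum of $c$ over that cycle, and $\Sigma(\tilde\pi)$ is the sum of all values of $c$. Two facts follow directly from the formula for $\tilde\pi$:
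\begin{itemize}
\item[(A)] $\Sigma:G\to\Z/d\Z$ is a homomorphism.
\item[(B)] Above a cycle of $\pi$ of length $\ell$ and shift $h$ we have $\tilde\pi^\ell=\rho^h$, and every cycle of $\tilde\pi$ there has length $\ell$ times the order of $h$.
\end{itemize}
These are standard facts on voltage assignments \cite{GT} and wreath products. S.~Mondal \cite[Section 5.1]{M} recently used (B) in showing that symmetric $4$-regular one-face maps are rare.

Let $Q$ be the set of forms $(\tilde\alpha,\tilde\sigma)\in G\times G$ whose product $\tilde\gamma=\tilde\alpha\tilde\sigma$ satisfies $\tilde\gamma^n=\rho$. Each of them has the automorphism $\rho$ of order $d$.

{\bf Lemma 3.1.} {\sl A form $w$ of genus $g$ with an automorphism of order $d$ is isomorphic to exactly $|G|/|\Aut(w)|$ elements of $Q$.}

Proof. The automorphism $\gamma^n$ of $w$ has $n$ cycles of length $d$. Renaming the points so that it becomes $\rho$, we may assume $w\in Q$. Every isomorphism between elements of $Q$ respects $\tilde\gamma^n=\rho$ and so lies in $G$. Hence the copies of $w$ in $Q$ form one orbit under conjugation by $G$, with stabilizer $\Aut(w)$.\hfill QED

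By (A) and (B), lifts $\tilde\alpha,\tilde\sigma$ of two permutations $\alpha,\sigma$ form an element of $Q$ if and only if
\begin{itemize}
\item[(a)] each cycle of $\alpha$ is a transposition of shift $0$ or a fixed point whose shift has order $2$,
\item[(b)] each cycle of $\sigma$ is a $3$-cycle of shift $0$ or a fixed point whose shift has order $3$,
\item[(c)] $\alpha\sigma$ is circular and $\Sigma(\tilde\alpha)+\Sigma(\tilde\sigma)=1$.
\end{itemize}
Such an element has {\em type\/} $(r,s,t)$ if $\alpha$ has $r$ fixed points and $\sigma$ has $s$ fixed points of shift $d/3$ and $t$ of shift $-d/3$. It is understood that $r=0$ unless $2$ divides $d$, and that $s=t=0$ unless $3$ divides $d$. Given (a) and (b), the equation in (c) depends only on the type. It reads
\begin{equation}\label{eq:c}
r\,\frac d2+(s-t)\,\frac d3\equiv1\pmod d .
\end{equation}

Proof of (i). If some form has an automorphism of order $d$, then $Q$ is not empty and (\ref{eq:c}) has a solution. Multiplying by $6$ gives $0\equiv6\pmod d$.

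Proof of (ii)--(v). We first identify the types. If $3$ divides $d$, the automorphism $\rho^{d/3}=\tilde\gamma^{N/3}$ preserves a vertex exactly when that vertex is one of its orbits, that is, when it lies above a fixed point of $\sigma$. There are $d/3$ vertices above a fixed point of shift $\pm d/3$, and on them $\tilde\sigma=\tilde\gamma^{\pm N/3}$. They are therefore positive for the shift $d/3$ and negative for the shift $-d/3$. Likewise, if $d$ is even, $\rho^{d/2}$ preserves exactly the edges above the fixed points of $\alpha$, and there are $d/2$ edges above each. So for $d=1,2,3,6$ the elements of type $(r,s,t)$ represent precisely the classes in
$$W_1^g,\qquad W_2^g(r),\qquad W_3^g(s,t),\qquad W_6^g(3r;2s,2t)$$
respectively. By Lemma 3.1, the mass we want is their number divided by $|G|$.

There are no such elements if (\ref{eq:c}) fails. Suppose that it holds, and put $k=s+t$. To build one, choose a pair $(\alpha,\sigma)\in P_n(r,k)$ and the $s$ fixed points of $\sigma$ which receive the shift $d/3$. Then lift each of the $e$ transpositions of $\alpha$ with shift $0$, in $d$ ways, and each of the $v$ three-cycles of $\sigma$ with shift $0$, in $d^2$ ways. Conditions (a), (b), (c) impose nothing else. Since $e+2v-n=e-v-k=2f-1$, the mass equals
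$$\frac{1}{d^n\,n!}\;|P_n(r,k)|\binom ks d^{\,e+2v}=d^{\,2f-1}\binom ks\frac{|P_n(r,k)|}{n!}\ .$$
By Proposition 2.1, this is $\Phi_d(f;r,s,t)$ if $f\in\N$, and zero otherwise.

Finally we compare the conditions. With $n=(12g-6)/d$, equation (\ref{eq:f}) gives $f=g$ for $d=1$, and the values of $f$ in (iii), (iv), (v) for $d=2,3,6$. Assume $f\in\N$. For even $d$ this forces $r$ to be odd, so (\ref{eq:c}) holds modulo $2$. This proves (ii) and (iii). For $d=3$ or $6$, put $s'=sd/3$ and $t'=td/3$. Modulo $3$, the integrality of $f$ gives $s'+t'\equiv g+1$, while (\ref{eq:c}) reads $s'-t'\equiv1$. Given the first congruence, the second is equivalent to $s'\equiv2g+1$, and also to $t'\equiv2g$. This proves (iv) and (v).\hfill QED

Proof of Theorem 1.2. Let $\varphi$ be Euler's function. If $d$ divides $a=|\Aut(w)|$, then $1=\frac da\sum_{j\mid(a/d)}\varphi(j)$. Summing over all such classes $w$ gives
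$$M_d^g=d\sum_{j\geq1}\varphi(j)\,m_{dj}^g .$$
By Theorem 1.1 (i), only the terms in which $dj$ divides $6$ remain.\hfill QED

{\bf Table.} The masses given by Theorem 1.1 in genus $1$ to $4$. The last column, obtained from Theorem 1.2, agrees with the table of \cite{BV}.
$$\begin{array}{c|cccc|c}
g&m_1^g&m_2^g&m_3^g&m_6^g&M_1^g\\ \hline
1&1/6&1/6&1/6&1/6&1\\
2&35/6&5/2&1/3&0&9\\
3&5005/3&149/3&23/6&1/6&1726\\
4&8083075/6&10727/6&56/3&1/3&1349005
\end{array}$$

\begin{thebibliography}{WL}

\bibitem[BC]{BC} G.~Bianchi, R.~Cori, {\em Colorings of hypermaps and a conjecture of Brenner and Lyndon}, Pacific J. Math. 110 (1984), 41--48.

\bibitem[BL]{BL} J.~L.~Brenner, R.~C.~Lyndon, {\em Permutations and cubic graphs}, Pacific J. Math. 104 (1983), 285--315.

\bibitem[BV]{BV} R.~Bacher, A.~Vdovina, {\em Counting $1$-vertex triangulations of oriented surfaces}, Discrete Math. 246 (2002), 13--27; arXiv:math/0110025.

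\bibitem[C1]{C1} G.~Chapuy, {\em The structure of unicellular maps, and a connection between maps of positive genus and planar labelled trees}, Probab. Theory Related Fields 147 (2010), 415--447.

\bibitem[C2]{C2} G.~Chapuy, {\em A new combinatorial identity for unicellular maps, via a direct bijective approach}, Adv. in Appl. Math. 47 (2011), 874--893; arXiv:1006.5053.

\bibitem[GT]{GT} J.~L.~Gross, T.~W.~Tucker, {\em Topological Graph Theory}, Wiley, 1987.

\bibitem[KO]{KO} E.~Krasko, A.~Omelchenko, {\em Enumeration of regular maps on surfaces of a given genus}, J. Math. Sci. 232 (2018), 44--60.

\bibitem[LZ]{LZ} S.~K.~Lando, A.~K.~Zvonkin, {\em Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem[M]{M} S.~Mondal, {\em Asymptotic enumeration of minimally intersecting filling curve systems on closed surfaces}, arXiv:2610.09102.

\bibitem[MN]{MN} A.~Mednykh, R.~Nedela, {\em Enumeration of unrooted maps of a given genus}, J. Combin. Theory Ser. B 96 (2006), 706--729.

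\bibitem[OL]{OL} A.~Omelchenko, I.~Labutin, {\em Unsensed enumeration of cubic unicellular maps on orientable and non-orientable surfaces}, arXiv:1901.06591.

\bibitem[R]{R} J.-L.~R\'emy, {\em Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire}, RAIRO Inform. Th\'eor. 19 (1985), 179--195.

\bibitem[WL]{WL} T.~R.~S.~Walsh, A.~B.~Lehman, {\em Counting rooted maps by genus I}, J. Combin. Theory Ser. B 13 (1972), 192--218.

\end{thebibliography}
\end{document}
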